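\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\triv}{\operatorname{triv}}
\newcommand{\la}{\lambda}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf The symmetric reciprocal plane via Poincar\'e duality}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
Proudfoot, Wakefield, and Young proved that the intersection cohomology of the
symmetric reciprocal plane in degree $2i$ is the irreducible representation of
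$S_n$ indexed by $[n-2i,2^i]$. We give a short proof with no alternating sums and no
generating function identities. Poincar\'e duality on a compactification reduces
the theorem to a symmetry, and the Pieri rule turns that symmetry into the
half-turn of a rectangle.
\end{quote}}

\section{Introduction}

For $n\geq 2$, the {\bf symmetric reciprocal plane} $X_n$ is the closure in $\C^n$ of
\[
U_n := \big\{z\in(\C^\times)^n \mid z_1^{-1}+\cdots+z_n^{-1}=0\big\}.
\]
Permuting coordinates makes its complex intersection cohomology into a graded
representation of $S_n$. The numbers $c_{n,i}:=\dim\IH^{2i}(X_n)$ are the
coefficients of the Kazhdan--Lusztig polynomial of the uniform matroid of rank $n-1$
on $n$ elements \cite{EPW}. Write $V_\la$ for the irreducible representation indexed
by a partition $\la$. Our aim is a simple proof of the following result of
Proudfoot, Wakefield, and Young \cite[Theorem 1.2]{PWY}.

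\begin{theorem}\label{main}
Let $n\geq 2$ and $i\geq 0$. Then
\begin{enumerate}
\item[{\em (1)}] $\displaystyle c_{n,i}=\frac{1}{i+1}\binom{n-i-2}{i}\binom{n}{i}$,
\item[{\em (2)}] $\IH^{2i}(X_n)\cong V_{[n-2i,2^i]}$,
\end{enumerate}
where both right-hand sides are read as zero if $n-2i<2$.
The intersection cohomology of $X_n$ in odd degrees is zero.
\end{theorem}

\begin{remark}
The proof in \cite{PWY} first obtains (1) from a functional equation and the
generating function for dissections of polygons. It then derives an alternating
recursion for the representations, finds one constituent with the
Littlewood--Richardson rule, and uses (1) to exclude any others.
Gedeon, Proudfoot, and Young extended the formula to all uniform matroids by means of
generating functions \cite[Theorem 3.1]{GPY}. The simplest earlier proof that we know
is that of Gao, Xie, and Yang \cite{GXY}. They compute the equivariant inverse
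Kazhdan--Lusztig polynomials from the characters of Orlik--Solomon algebras and then
invert, evaluating an alternating sum of Schur products at each stage. To reach a
statement about $X_n$, one must add the geometric interpretation
\cite[Corollary 2.12]{GPY}. None of these results is used in our proof, which needs
only general properties of intersection cohomology, one application of the Pieri
rule, and the hook-length formula.
\end{remark}

\begin{remark}
The framework is not new. The compactification that we use was studied in
\cite{AB,HW}. Proudfoot, Xu, and Young \cite{PXY} showed that its intersection
cohomology is recorded by the $Z$-polynomial, and used the palindromicity of that
polynomial as a recursion; see also \cite[Theorem 2.2]{BV} and, in the equivariant
setting, \cite[Corollary 4.5]{Pro}. Section \ref{sec:der} is a direct proof of the
case that we need. Xie, Zhang, and Zhong \cite{XZZ} record the matroid form of
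Equation \eqref{cells} and use palindromicity to verify a formula for thagomizer
matroids, taking Theorem \ref{main}(2) as known. Our contribution is Lemma \ref{key}
and the resulting proof of Theorem \ref{main}. The involution in that lemma is of the
same kind as those of Bender and Knuth \cite{BK}.
\end{remark}

In Section \ref{sec:der} we compactify $X_n$ and obtain a recursion from Poincar\'e
duality. In Section \ref{sec:sol} we solve it, which proves Theorem \ref{main}(2) and
the vanishing in odd degrees. In Section \ref{sec:dim} we take dimensions to get
Theorem \ref{main}(1).

\section{Deriving the palindromic recursion}\label{sec:der}

Let $X$ be an irreducible variety of dimension $d>0$. We normalize $\IC_X$ to be the
constant sheaf in degree zero on the smooth locus. It is compatible with passing to
open subsets, and $\IC_{X\times\C^m}$ is the pullback of $\IC_X$.
We use three standard facts; see \cite{GM} for the first two and
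\cite[\S 4]{Saito} for the third.
\begin{itemize}
\item[(A)] If $X$ is projective, there is a perfect pairing between $\IH^k(X)$ and
$\IH^{2d-k}(X)$ that is invariant under automorphisms of $X$.
\item[(B)] The stalks of $\IC_X$ have no cohomology in degrees $k\geq d$.
If $X\subset\C^n$ is closed and stable under scaling, then $\IH^*(X)$ restricts
isomorphically to the cohomology of the stalk at the origin.
\item[(C)] The hypercohomology of $\IC_X$ over a locally closed subvariety $C$, with
or without compact supports, carries a weight filtration coming from a mixed Hodge
structure. Restriction maps, long exact sequences, and K\"unneth isomorphisms respect
these structures. The weights of $\HH^k_c(C;\IC_X)$ are at most $k$, and those of
$\IH^k(X)$ are at least $k$.
\end{itemize}
By (B), and (C) with $C$ the origin, $\IH^k(X_n)$ is pure of weight $k$ and is zero
for $k\geq n-1$.

For $n\geq 1$, let $L_n\subset\C^n$ be the hyperplane $x_1+\cdots+x_n=0$, and let
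$Y_n$ be its closure in $(\PP^1)^n$. If $n\geq 2$, the substitution $z_j=1/x_j$
identifies $X_n$ with the open subset of $Y_n$ where no coordinate is zero, and the
origin with the point $(\infty,\ldots,\infty)$. For $I\subset\{1,\ldots,n\}$, let
\[
C_I := \{x\in Y_n\mid \text{$x_j=\infty$ if and only if $j\in I$}\}.
\]

\begin{lemma}\label{stratum}
Let $n\geq 2$ and $r=|I|$. If $r=1$, then $C_I$ is empty. If $r\geq 2$, then
$\HH^k_c(C_I;\IC_{Y_n})$ is pure of weight $k$, and it is isomorphic to
$\IH^{k-2(n-r)}(X_r)\boxtimes\triv$ as a representation of the stabilizer
$S_r\times S_{n-r}$ of $I$.
\end{lemma}

\begin{proof}
We may take $I=\{1,\ldots,r\}$ with $r\geq 1$. Consider the automorphism of
$W:=(\PP^1)^r\times\C^{n-r}$ that adds $(x_{r+1}+\cdots+x_n)/r$ to each of the first
$r$ coordinates. It commutes with $S_r\times S_{n-r}$ and carries $L_n$ onto
$L_r\times\C^{n-r}$. Taking closures in $W$, we get an equivariant isomorphism
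\[
Y_n\cap W\;\cong\; Y_r\times\C^{n-r},
\]
under which $C_I$ is the locus lying over $(\infty,\ldots,\infty)\in(\PP^1)^r$.
Since $Y_1=\{0\}$, this locus is empty if $r=1$. If $r\geq 2$, it is the product of
the origin of $X_r$ with $\C^{n-r}$, so (B) gives
\[
\HH^*_c(C_I;\IC_{Y_n})\;\cong\;\IH^*(X_r)\otimes H^*_c(\C^{n-r}).
\]
The last factor is a trivial one-dimensional representation of degree and weight
$2(n-r)$.
\end{proof}

Let $\ch$ be the Frobenius characteristic \cite[\S I.7]{Mac}. It takes $V_\la$ to the
Schur function $s_\la$, the trivial representation of $S_n$ to $h_n=s_{[n]}$, and
induction from $S_r\times S_{n-r}$ to multiplication. Put
\[
P_n(t):=\sum_k \ch\IH^k(X_n)\,t^{k/2}
\qquad\text{and}\qquad
Z_n(t):=\sum_k \ch\IH^k(Y_n)\,t^{k/2}.
\]
With $n$ fixed, call $f(t)$ {\bf palindromic} if $t^{n-1}f(t^{-1})=f(t)$.

\begin{proposition}\label{recursion}
For $n\geq 2$, every exponent of $t$ in $P_n(t)$ is less than $\frac{n-1}{2}$,
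the polynomial $Z_n(t)$ is palindromic, and
\begin{equation}\label{cells}
Z_n(t)\;=\;t^{n-1}h_n+\sum_{r=2}^n t^{n-r}\,h_{n-r}\,P_r(t).
\end{equation}
\end{proposition}

\begin{proof}
The first claim was noted above. The second follows from (A), because
representations of $S_n$ are self-dual.

For the third, let $F_r\subset Y_n$ be the closed set where at least $r$ coordinates
are infinite, so that $F_0=Y_n$ and $F_{n+1}=\emptyset$. Then
$F_r\smallsetminus F_{r+1}$ is the topological disjoint union of the $C_I$ with
$|I|=r$. With coefficients in $\IC_{Y_n}$, we have $S_n$-equivariant exact sequences
\[
\cdots\to\HH^{k-1}(F_{r+1})\to\bigoplus_{|I|=r}\HH^k_c(C_I)\to\HH^k(F_r)
\to\HH^k(F_{r+1})\to\cdots.
\]
Every $\HH^k_c(C_I)$ is pure of weight $k$. This is Lemma \ref{stratum} if
$I\neq\emptyset$, and it is clear for the open set $C_\emptyset=L_n\cong\C^{n-1}$.
If $\HH^k(F_{r+1})$ is pure of weight $k$ for all $k$, then the connecting maps join
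groups of different weights. They therefore vanish, and $\HH^k(F_r)$ is also pure of
weight $k$. By descending induction on $r$, all connecting maps vanish, so
\[
\IH^k(Y_n)\;\cong\;\bigoplus_{r=0}^n\;\bigoplus_{|I|=r}\HH^k_c(C_I)
\]
as representations of $S_n$. The term $r=0$ contributes $t^{n-1}h_n$ to $Z_n(t)$.
By Lemma \ref{stratum}, the term $r=1$ is zero, and each $r\geq 2$ contributes
$t^{n-r}h_{n-r}P_r(t)$.
\end{proof}

\section{Solving the palindromic recursion}\label{sec:sol}

Let $\tilde P_n(t):=\sum_{0\leq i<(n-1)/2}s_{[n-2i,2^i]}\,t^i$ be the claimed value of
$P_n(t)$. Substituting $\tilde P_r$ for $P_r$ on the right-hand side of
\eqref{cells}, and writing $r=a+2i$, we obtain
\[
\tilde Z_n(t)\;:=\;t^{n-1}h_n+
\sum_{\substack{a\geq 2,\ i\geq 0\\ a+2i\leq n}} t^{n-a-i}\,h_{n-a-2i}\,s_{[a,2^i]}.
\]

\begin{lemma}\label{key}
For every $n\geq 2$, the polynomial $\tilde Z_n(t)$ is palindromic.
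\end{lemma}

\begin{proof}
The Pieri rule \cite[I.(5.16)]{Mac} says that $h_{n-|\mu|}s_\mu$ is the sum of the
$s_\la$ over all partitions $\la$ of $n$ with
\begin{equation}\label{interlace}
\la_1\geq\mu_1\geq\la_2\geq\mu_2\geq\la_3\geq\cdots.
\end{equation}
Fix $\la$. Apart from the term $t^{n-1}h_n$, the coefficient of $s_\la$ in
$\tilde Z_n(t)$ is the sum of $t^{n-a-i}$ over the pairs $(a,i)$, with $a\geq 2$ and
$i\geq 0$, for which $\mu=[a,2^i]$ satisfies \eqref{interlace}. We show that this
coefficient is palindromic. We may assume that it is nonzero, which forces
$\la_3\leq 2$.

If $\la_2\leq 1$, then $i=0$, so $\la$ is $[n]$ or $[n-1,1]$. The coefficients are
$1+t+\cdots+t^{n-1}$ and $t+\cdots+t^{n-2}$, respectively, and both are palindromic.

If $\la_2\geq 2$, let $p\geq q\geq 2$ be the lengths of the first two columns of
$\la$. Condition \eqref{interlace} says that $\la_1\geq a\geq\la_2$,
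$\la_{i+1}\geq 2$, and $\la_{i+3}=0$. That is, $(a,i)$ ranges over the rectangle
\[
\la_2\leq a\leq\la_1,\qquad p-2\leq i\leq q-1.
\]
The first two rows and the first two columns of $\la$ cover its diagram and overlap
in four boxes, so $\la_1+\la_2+p+q=n+4$. Hence the half-turn of the rectangle,
\[
(a,i)\;\longmapsto\;(\la_1+\la_2-a,\;\; p+q-3-i),
\]
replaces $a+i$ with $n+1-(a+i)$. It therefore replaces the exponent $e=n-a-i$ with
$n-1-e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $n\geq 2$, and assume inductively that $P_r=\tilde P_r$ for $2\leq r<n$.
Equation \eqref{cells} gives
\[
P_n(t)-\tilde P_n(t)\;=\;Z_n(t)-\tilde Z_n(t).
\]
The right-hand side is palindromic by Proposition \ref{recursion} and
Lemma \ref{key}, while every exponent on the left is less than $\frac{n-1}{2}$.
So both sides are zero and $P_n=\tilde P_n$. Integer powers of $t$ give
Theorem \ref{main}(2), and the remaining powers give the vanishing in odd degrees.
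\end{proof}

\begin{remark}
Although it is not needed for Theorem \ref{main}, the same half-turn proves the
formula of \cite[Theorem 3.1]{GPY} for the uniform matroid of rank $d$ on $n=m+d$
elements, where $m,d\geq 1$. That formula is
\[
\tilde P_{m,d}(t)=h_n+\sum s_{[a,b,2^{i-1}]}\,t^i,
\]
summed over $i\geq 1$ and $a\geq m+1\geq b\geq 2$ with $a+b+2i-2=n$. Its degree is
less than $d/2$. By the characterization in \cite[Corollary A.5]{BHMPW}, it is
enough to check that
\[
t^dh_n+\sum_{j=0}^{d-1}t^j\,h_j\,\tilde P_{m,d-j}(t)
\]
is invariant under $t^e\mapsto t^{d-e}$. The coefficient of $s_{[n]}$ is
$1+\cdots+t^d$. By \eqref{interlace}, any other nonzero coefficient of an $s_\la$ is
the sum of $t^{n+2-a-b-i}$ over a product of three intervals, the first being
$\max(\la_2,m+1)\leq a\leq\la_1$.
If $\la$ has two rows, the others are $1\leq b\leq\min(\la_2,m+1)$ and
$1\leq i\leq 1$, where $b=1$ stands for $\mu=[a]$.
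If $\la$ has more rows, then $\la_2\geq 2\geq\la_4$, and the others are
$\max(\la_3,2)\leq b\leq\min(\la_2,m+1)$ and $p-2\leq i\leq q-1$; here
$\la_1+\la_2+\max(\la_3,2)+p+q=n+6$.
In both cases the six endpoints add up to $n+m+4$, so reversing the three intervals
takes $t^e$ to $t^{d-e}$.
\end{remark}

\section{Dimensions}\label{sec:dim}

It remains to prove Theorem \ref{main}(1). By part (2), we may assume that
$n-2i\geq 2$. The first row of $[n-2i,2^i]$ has hook lengths $n-i$ and $n-i-1$,
followed by $n-2i-2,\ldots,1$. Below it, the hook lengths in the two columns have
products $(i+1)!$ and $i!$. The hook-length formula gives
\[
c_{n,i}=\frac{n!}{(n-i)(n-i-1)\,(n-2i-2)!\,(i+1)!\,i!}
=\frac{1}{i+1}\binom{n-i-2}{i}\binom{n}{i}.
\]
Theorem \ref{main} is now proved in full.\qed

{\small
\begin{thebibliography}{BHMPW}

\bibitem[AB16]{AB}
F.~Ardila and A.~Boocher, \emph{The closure of a linear space in a product of lines},
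J. Algebraic Combin. \textbf{43} (2016), 199--235.

\bibitem[BK72]{BK}
E.~A. Bender and D.~E. Knuth, \emph{Enumeration of plane partitions},
J. Combin. Theory Ser. A \textbf{13} (1972), 40--54.

\bibitem[BHMPW]{BHMPW}
T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot, and B.~Wang,
\emph{Singular Hodge theory for combinatorial geometries}, arXiv:2010.06088.

\bibitem[BV20]{BV}
T.~Braden and A.~Vysogorets, \emph{Kazhdan--Lusztig polynomials of matroids under
deletion}, Electron. J. Combin. \textbf{27} (2020), Paper 1.17.

\bibitem[EPW16]{EPW}
B.~Elias, N.~Proudfoot, and M.~Wakefield, \emph{The Kazhdan--Lusztig polynomial of a
matroid}, Adv. Math. \textbf{299} (2016), 36--70.

\bibitem[GXY22]{GXY}
A.~L.~L. Gao, M.~H.~Y. Xie, and A.~L.~B. Yang, \emph{The equivariant inverse
Kazhdan--Lusztig polynomials of uniform matroids}, SIAM J. Discrete Math.
\textbf{36} (2022); arXiv:2105.08546.

\bibitem[GPY17]{GPY}
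K.~Gedeon, N.~Proudfoot, and B.~Young, \emph{The equivariant Kazhdan--Lusztig
polynomial of a matroid}, J. Combin. Theory Ser. A \textbf{150} (2017), 267--294.

\bibitem[GM83]{GM}
M.~Goresky and R.~MacPherson, \emph{Intersection homology II},
Invent. Math. \textbf{72} (1983), 77--129.

\bibitem[HW17]{HW}
J.~Huh and B.~Wang, \emph{Enumeration of points, lines, planes, etc.},
Acta Math. \textbf{218} (2017), 297--317.

\bibitem[Mac95]{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed.,
Oxford University Press, 1995.

\bibitem[Pro21]{Pro}
N.~Proudfoot, \emph{Equivariant incidence algebras and equivariant
Kazhdan--Lusztig--Stanley theory}, Algebr. Comb. \textbf{4} (2021), 675--681.

\bibitem[PWY16]{PWY}
N.~Proudfoot, M.~Wakefield, and B.~Young, \emph{Intersection cohomology of the
symmetric reciprocal plane}, J. Algebraic Combin. \textbf{43} (2016), 129--138.

\bibitem[PXY18]{PXY}
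N.~Proudfoot, Y.~Xu, and B.~Young, \emph{The $Z$-polynomial of a matroid},
Electron. J. Combin. \textbf{25} (2018), Paper 1.26.

\bibitem[Sai90]{Saito}
M.~Saito, \emph{Mixed Hodge modules},
Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[XZZ26]{XZZ}
M.~H.~Y. Xie, P.~B. Zhang, and M.~X.~X. Zhong, \emph{Equivariant Kazhdan--Lusztig
polynomials of thagomizer matroids with a hyperoctahedral group action},
arXiv:2602.10646.

\end{thebibliography}}

\end{document}
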